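\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\bm{\nu}}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of a thin-film limit]{A short proof of the thin-film limit of the parabolic $p$-Laplace equation in a moving thin domain}
\author{Claude}
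\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura determined the limit of the parabolic $p$-Laplace equation, $p>2$, in a moving thin domain that collapses to a closed moving hypersurface.
We give a short proof of his theorem under the same hypotheses.
It rests on one relative energy inequality, in which the nonlinearity acts only on a smooth comparison function.
This inequality gives the uniform bounds, and a single passage to the limit in it gives both equations of the limit system.
No weak limit of the nonlinear flux has to be identified.
The same step also shows that the gradients converge strongly for positive times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main result}
Fix $n\geq2$, $T\in(0,\infty)$, and $p\in(2,\infty)$, and put $p'=p/(p-1)$.
Let $\Gamma_t$, $t\in[0,T]$, be smooth connected boundaries of bounded domains in $\mathbb{R}^n$, and let $S_T=\bigcup_{0<t<T}\Gamma_t\times\{t\}$.
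As in \cite{Miu26}, the motion is given by diffeomorphisms $\Phi_t\colon\Gamma_0\to\Gamma_t$, jointly smooth on $\Gamma_0\times[0,T]$, with $\Phi_0=\mathrm{id}$, and the outer unit normal $\nn$ is continuous on $\overline{S_T}$.
The velocity $\bv_\Gamma=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ splits into normal and tangential parts as $\bv_\Gamma=V_\Gamma\nn+\bv_\Gamma^\tau$.
The symbols $\nabla_\Gamma$, $\dv_\Gamma$, and $\partial_\Gamma^\bullet$ denote the tangential gradient, the surface divergence, and the time derivative along $\Phi_t$.

Take $g_0,g_1\in C^\infty(\overline{S_T})$ with $g:=g_1-g_0>0$ on $\overline{S_T}$.
For small $\ep>0$, put
\[
\Omega_t^\ep=\{y+r\nn(y,t)\mid y\in\Gamma_t,\ \ep g_0(y,t)<r<\ep g_1(y,t)\},\quad Q_T^\ep=\bigcup_{0<t<T}\Omega_t^\ep\times\{t\}.
\]
With $\nu^\ep$ and $V^\ep$ the outer unit normal and the outer normal velocity of $\partial\Omega_t^\ep$, the thin-domain problem is
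\begin{equation}\label{E:Thin}
\left\{
\begin{alignedat}{2}
\partial_tu^\ep-\dv(|\nabla u^\ep|^{p-2}\nabla u^\ep)&=f^\ep&\quad&\text{in }Q_T^\ep,\\
|\nabla u^\ep|^{p-2}\partial_{\nu^\ep}u^\ep+V^\ep u^\ep&=0&\quad&\text{on }\partial\Omega_t^\ep,\ 0<t<T,\\
u^\ep(0)&=u_0^\ep&\quad&\text{in }\Omega_0^\ep.
\end{alignedat}
\right.
\end{equation}
Its limit as $\ep\to0$ is the following system for a pair $(v,\zeta)$ on $S_T$, in which $\bb_{v,\zeta}:=\nabla_\Gamma v+\zeta\nn$, so that $|\bb_{v,\zeta}|^2=|\nabla_\Gamma v|^2+\zeta^2$:
\begin{equation}\label{E:Lim}
\left\{
\begin{aligned}
&\partial_\Gamma^\bullet(gv)+gv\dv_\Gamma\bv_\Gamma-\dv_\Gamma\bigl(g[|\bb_{v,\zeta}|^{p-2}\nabla_\Gamma v+v\bv_\Gamma^\tau]\bigr)=gf,\\
&|\bb_{v,\zeta}|^{p-2}\zeta+V_\Gamma v=0,\\
&v(0)=v_0.
\end{aligned}
\right.
\end{equation}

For a function $\eta$ on $\Gamma_t$ we set $\bar\eta(y+r\nn)=\eta(y)$.
For a function $\varphi$ on $\Omega_t^\ep$ we set $\partial_\nu\varphi=\bar{\nn}\cdot\nabla\varphi$ and
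\[
\Me\varphi(y)=\frac{1}{\ep g}\int_{\ep g_0}^{\ep g_1}\varphi(y+r\nn)J(y,t,r)\,dr,\qquad J=\det(\mathbf{I}_n+r\nabla_\Gamma\nn).
\]
A functional $f\in[W^{1,p}(\Gamma_t)]^\ast$ is extended by $\langle\bar f,\varphi\rangle_{\Omega_t^\ep}=\ep\langle f,g\Me\varphi\rangle_{\Gamma_t}$, where the brackets pair $[W^{1,p}]^\ast$ with $W^{1,p}$ on the indicated set.
The function spaces and the notions of weak solution are those of \cite{Miu26}.
They are recalled in Section~\ref{S:Boch} and Definitions~\ref{D:Thin} and~\ref{D:Lim}.

\begin{theorem}[{Miura \cite[Theorem 1.1]{Miu26}}]\label{T:Main}
Let $u^\ep\in\mathbb{W}^{p,p'}(Q_T^\ep)$ be the weak solution of \eqref{E:Thin} with data $u_0^\ep\in L^2(\Omega_0^\ep)$ and $f^\ep\in L^{p'}_{[W^{1,p}]^\ast}(Q_T^\ep)$.
Assume that, as $\ep\to0$,
\begin{itemize}
\item[(a)] $\ep^{-1/2}\|u_0^\ep\|_{L^2(\Omega_0^\ep)}$ and $\ep^{-1/p'}\|f^\ep\|_{L^{p'}_{[W^{1,p}]^\ast}(Q_T^\ep)}$ remain bounded,
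\item[(b)] $\Me u_0^\ep\rightharpoonup v_0$ in $L^2(\Gamma_0)$ for some $v_0$,
\item[(c)] $\ep^{-1/p'}\|f^\ep-\bar f\|_{L^{p'}_{[W^{1,p}]^\ast}(Q_T^\ep)}\to0$ for some $f\in L^{p'}_{[W^{1,p}]^\ast}(S_T)$.
\end{itemize}
Then \eqref{E:Lim} has exactly one weak solution $(v,\zeta)$, and as $\ep\to0$,
\[
\Me u^\ep\rightharpoonup v\ \text{ in }\mathbb{W}^{p,p'}(S_T),\qquad \Me(\partial_\nu u^\ep)\rightharpoonup\zeta\ \text{ in }L^p_{L^p}(S_T).
\]
\end{theorem}

The unique solvability of \eqref{E:Thin}, which this statement presupposes, is shown in \cite{Miu25}.
Our proof applies to any family of weak solutions and uses no result of \cite{Miu25,Miu26}.
With no further work it gives strong convergence, which is not stated in \cite{Miu26}.

\begin{theorem}\label{T:Strong}
In the situation of Theorem~\ref{T:Main},
\[
\lim_{\ep\to0}\frac1\ep\int_0^T\!\!\int_{\Omega_t^\ep}\Bigl(|u^\ep-\bar v|^p+t\,|\nabla u^\ep-\bar{\bb}_{v,\zeta}|^p\Bigr)\,dx\,dt=0.
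\]
\end{theorem}

\subsection{Literature overview}
The case $p=2$ was treated in \cite{Miu17}, where the flow map of $\Omega_t^\ep$ used below was introduced.
For $p>2$, the only earlier proof known to us is the one in \cite{Miu26}.
We keep several of its ideas: test functions that are constant or linear in the normal variable, the Aubin--Lions lemma for the averages, a time weight that removes the initial energy, and a joint weak form for the two equations of \eqref{E:Lim}.
The idea of proving uniqueness in $L^1$ also comes from there, where it is credited to Calvo, Novaga, and Orlandi \cite{CNO17}.

Rescaling a thin domain to a fixed one is classical; see Hale and Raugel \cite{HR92}, and \cite{PRR02} for curved thin domains.
Bella, Feireisl, and Novotn\'y \cite{BFN14} used relative energies for dimension reduction, with a strong solution of the limit problem as the comparison function.
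Our comparison function is arbitrary, as in the weak formulation of parabolic variational inequalities \cite[Chapter~2]{Lio69}, and the equation is recovered by the device of Minty \cite{Min63}.
A different approach, by Mosco convergence of gradient flows, is applied to stationary flat thin domains in \cite{GLR25}.

\subsection{Organization of the paper}
Section~\ref{S:Outline} describes the argument and compares it with the original one.
Sections~\ref{S:Prelim} and~\ref{S:Boch} move the setting to a fixed cylinder.
The relative energy inequality is proved in Section~\ref{S:Thin}, compactness in Section~\ref{S:Ave}, and the two theorems in Section~\ref{S:Limit}.

\section{Outline of Proof}\label{S:Outline}

\subsection{Basic outline}
On the cylinder $D=\Gamma_0\times(0,1)$, with rescaled volume density $m_\ep$ and gradient $\nabla_\ep$, the weak form of \eqref{E:Thin} says that a residual functional $R_\ep(u^\ep;\cdot)$ vanishes.
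For any smooth $\psi$, strong monotonicity of the $p$-Laplacian gives, with $e=u^\ep-\psi$,
\[
\frac12\frac{d}{dt}\int_Dm_\ep e^2+c\int_D|\nabla_\ep e|^p\leq C\int_D(e^2+|e|^{p'})+R_\ep(\psi;e).
\]
The choice $\psi=0$ gives uniform bounds, and hence a subsequential limit $(v,\zeta)$.

Next we take $\psi(y+r\nn)=\eta(y)+r\xi(y)$, multiply by $t$, and integrate in time.
Since $R_\ep(\psi;e)$ is \emph{linear} in $e$, weak convergence of the gradients is enough to let $\ep\to0$.
We obtain one inequality valid for all pairs $(\eta,\xi)$.
For a pair at distance of order $\lambda$ from $(v,\zeta)$, the error terms are of order $\lambda^2+\lambda^{p'}=o(\lambda)$.
The term of order $\lambda$ must therefore vanish, and this is the weak form of \eqref{E:Lim}.
The pair $(\eta,\xi)=(v,\zeta)$ itself gives Theorem~\ref{T:Strong}.

\subsection{Difference from the original proof}
The proof in \cite{Miu26} introduces the weak limit of $\Me(|\nabla u^\ep|^{p-2}\nabla u^\ep)$ as a third unknown and passes to the limit four times (Propositions 7.4--7.7 there).
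Its hardest part identifies that unknown.
This requires finding its normal component, computing the limit of the $p$-energy of $u^\ep$, and matching the result with an energy identity for the limit equation.
Here the third unknown never appears, and these three steps are absent.

The supporting material also shrinks.
The ordinary Poincar\'e inequality on $D$ replaces the mass estimate and the uniform Poincar\'e inequalities on $\Gamma_t$ and $\Omega_t^\ep$.
Writing the equation in conservative form removes the expansion of the velocity gradient and the commutator of $\Me$ with the material derivative.
In the uniqueness proof, a pointwise bound replaces the analysis of the set where two solutions coincide.

\section{Preliminaries}\label{S:Prelim}
Throughout, $\ep$ is small and $c,C$ are positive constants independent of $\ep$ and $t$.

\subsection{Moving thin domain}
In a chart of $\Gamma_0$, the vector $\nn(\Phi_t(Y),t)$ is, up to sign, the normalized vector product of the spatial derivatives of $\Phi_t$.
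The sign is locally constant by continuity, so this vector is smooth in $(Y,t)$.
On the compact set $\{r=0\}$, the map $(Y,r,t)\mapsto(\Phi_t(Y)+r\nn,t)$ is injective and has an invertible differential.
By the inverse function theorem and compactness, it is a diffeomorphism onto its image on $\{|r|\leq\delta\}$ for some $\delta>0$.
Hence, with $D=\Gamma_0\times(0,1)$,
\[
\Psi_t^\ep(Y,s)=y+\ep h\,\nn(y,t),\qquad y=\Phi_t(Y),\quad h=g_0(y,t)+sg(y,t),
\]
is a diffeomorphism of $\overline D$ onto $\overline{\Omega_t^\ep}$.
The flow map of $\Omega_t^\ep$ used in \cite{Miu17,Miu26} is $\Psi_t^\ep\circ(\Psi_0^\ep)^{-1}$.
We denote its velocity by $\bv^\ep$ and the time derivative along it by $\partial_\ep^\bullet$.

From now on, \emph{functions on $\Omega_t^\ep$ and $\Gamma_t$ are identified with their pull-backs to $D$ and $\Gamma_0$ by $\Psi_t^\ep$ and $\Phi_t$}.
Classical material derivatives then become $\partial_t$, and $\bar\eta$ is just $\eta$ viewed as a function independent of $s$.
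We write $\nabla_\ep$ for the pull-back of the Euclidean gradient.
We keep $\nabla_\Gamma$ for the pull-back of the tangential gradient on $\Gamma_t$, taken at fixed $s$.
By compactness, its length is comparable to that of the gradient on $\Gamma_0$, uniformly in $t$.

Let $D_T=D\times(0,T)$ and $\Sigma=\Gamma_0\times(0,T)$.
Integrals over $\Gamma_0$, $D$, $\Sigma$, and $D_T$ use the area measure of $\Gamma_0$ and Lebesgue measure in $s$ and $t$.
The symbol $O(\ep)$ stands for a smooth function whose $C^1(\overline{D_T})$-norm is at most $C\ep$.
With $a>0$ the area Jacobian of $\Phi_t$, we put
\[
m_0=ag,\qquad J_\ep=J(y,t,\ep h),\qquad m_\ep=m_0J_\ep.
\]

\begin{lemma}
For $\varphi\in L^1(D)$, with $\varphi\in W^{1,p}(D)$ in the last line,
\begin{gather}
\Me\varphi=\int_0^1J_\ep\varphi\,ds,\qquad \frac1\ep\int_{\Omega_t^\ep}\varphi\,dx=\int_Dm_\ep\varphi=\int_{\Gamma_0}m_0\Me\varphi,\label{E:Vol}\\
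J_\ep=1+O(\ep),\qquad m_\ep=m_0+O(\ep),\qquad \bv^\ep=\bv_\Gamma+O(\ep),\label{E:Coef}\\
\nabla_\ep\varphi=\bigl(\mathbf{I}_n+O(\ep)\bigr)\Bigl(\nabla_\Gamma\varphi+\frac{\partial_s\varphi}{\ep g}\,\nn\Bigr).\label{E:Grad}
\end{gather}
\end{lemma}

\begin{proof}
The map $(y,r)\mapsto y+r\nn$ has Jacobian $J$, and $r=\ep h$ gives $dr=\ep g\,ds$.
This proves \eqref{E:Vol}.
For \eqref{E:Coef}, note that $J$ is a polynomial in $r$ with smooth coefficients and constant term $1$, and that $\bv^\ep=\partial_t\Psi_t^\ep=\bv_\Gamma+\ep\partial_t(h\nn)$.
With $\mathbf{P}=\mathbf{I}_n-\nn\otimes\nn$, the chain rule gives
\[
\nabla_\Gamma\varphi=\bigl(\mathbf{P}+\ep\nabla_\Gamma(h\nn)\bigr)\nabla_\ep\varphi,\qquad \frac{\partial_s\varphi}{\ep g}\,\nn=(\nn\otimes\nn)\nabla_\ep\varphi,
\]
where the $j$-th column of $\nabla_\Gamma(h\nn)$ is $\nabla_\Gamma(h\nu_j)$.
Adding these and inverting $\mathbf{I}_n+\ep\nabla_\Gamma(h\nn)$ yields \eqref{E:Grad}.
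\end{proof}

At each time we use the norm $\|\varphi\|_\ep=\|\varphi\|_{L^p(D)}+\|\nabla_\ep\varphi\|_{L^p(D)}$.
The two vectors in the last bracket of \eqref{E:Grad} are orthogonal.
Thus, for $\varphi$ on $D$ and $\eta$ on $\Gamma_0$,
\begin{equation}\label{E:Norm}
|\nabla_\Gamma\varphi|+\ep^{-1}|\partial_s\varphi|\leq C|\nabla_\ep\varphi|,\qquad \|\eta\|_\ep\leq C\|\eta\|_{W^{1,p}(\Gamma_0)}.
\end{equation}
The Poincar\'e inequality on the fixed cylinder $D$ now gives
\begin{equation}\label{E:Poin}
\|\varphi\|_\ep\leq C\bigl(\|\varphi\|_{L^2(D)}+\|\nabla_\ep\varphi\|_{L^p(D)}\bigr).
\end{equation}

\subsection{The flux}
Put $\bv^0=\bv_\Gamma$ and $\bq_\ep(u,\bz)=|\bz|^{p-2}\bz+u\bv^\ep$ for $\ep\geq0$.

\begin{lemma}
For $u_1,u_2\in\mathbb{R}$ and $\bz_1,\bz_2\in\mathbb{R}^n$,
\begin{equation}\label{E:Mono}
\bigl(\bq_\ep(u_1,\bz_1)-\bq_\ep(u_2,\bz_2)\bigr)\cdot(\bz_1-\bz_2)\geq2^{-p}|\bz_1-\bz_2|^p-C|u_1-u_2|^{p'}.
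\end{equation}
\end{lemma}

\begin{proof}
With $k_i=|\bz_i|^{p-2}$, we have the familiar identity
\[
(k_1\bz_1-k_2\bz_2)\cdot(\bz_1-\bz_2)=\tfrac12(k_1+k_2)|\bz_1-\bz_2|^2+\tfrac12(k_1-k_2)(|\bz_1|^2-|\bz_2|^2).
\]
The last term is nonnegative and $\max_i|\bz_i|\geq|\bz_1-\bz_2|/2$, so the right-hand side is at least $2^{1-p}|\bz_1-\bz_2|^p$.
Now apply Young's inequality to $(u_1-u_2)\bv^\ep\cdot(\bz_1-\bz_2)$.
\end{proof}

\section{Evolving Bochner spaces}\label{S:Boch}
For $M=D$ or $M=\Gamma_0$, let
\[
\cV(M)=L^p(0,T;W^{1,p}(M)),\qquad \cW(M)=\{w\in\cV(M)\mid\partial_tw\in\cV(M)^\ast\}.
\]
Here $\cV(M)^\ast=L^{p'}(0,T;[W^{1,p}(M)]^\ast)$.
A bracket without subscript is the pairing on $W^{1,p}(M)$ that extends the inner product of $L^2(M)$.
The space $\cW(M)$ is reflexive, being a closed subspace of $\cV(M)\times\cV(M)^\ast$.
Multiplication by a smooth function is bounded on $\cV$, $\cV^\ast$, and $\cW$, and obeys the product rule.
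We use two textbook facts.
\begin{itemize}
\item[(W1)] $\cW(M)$ embeds continuously in $C([0,T];L^2(M))$, and the polynomials in $t$ with coefficients in $W^{1,p}(M)$ are dense in $\cW(M)$ \cite[Proposition 23.23]{Zei90}. Approximating the coefficients shows that $C^\infty(\overline M\times[0,T])$ is dense as well.
\item[(W2)] $\cW(M)$ embeds compactly in $L^p(M\times(0,T))$. This is the Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lio69}.
\end{itemize}

The spaces in Theorem~\ref{T:Main} are defined as follows \cite{ACDE23,Miu26}.
A family $u(t)\in X(\Omega_t^\ep)$ belongs to $L^q_X(Q_T^\ep)$ if its pull-back by the flow map lies in $L^q(0,T;X(\Omega_0^\ep))$.
Functionals are pulled back by duality, and the norm is the $L^q(0,T)$-norm of $\|u(t)\|_{X(\Omega_t^\ep)}$.
The space $\mathbb{W}^{p,p'}(Q_T^\ep)$, with the graph norm, consists of those $u\in L^p_{W^{1,p}}(Q_T^\ep)$ for which some $\partial_\ep^\bullet u\in L^{p'}_{[W^{1,p}]^\ast}(Q_T^\ep)$ satisfies
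\begin{equation}\label{E:Mat}
\int_0^T\langle\partial_\ep^\bullet u,\varphi\rangle_{\Omega_t^\ep}\,dt=-\int_0^T\!\!\int_{\Omega_t^\ep}u\,(\partial_\ep^\bullet\varphi+\varphi\dv\bv^\ep)\,dx\,dt
\end{equation}
whenever the pull-back of $\varphi$ is in $C_c^\infty(0,T;W^{1,p})$.
The spaces on $S_T$ are defined in the same way, with $\Gamma_t$, $\partial_\Gamma^\bullet$, and $\dv_\Gamma\bv_\Gamma$.
In particular $L^p_{L^p}(S_T)=L^p(\Sigma)$, with equivalent norms.

\begin{lemma}\label{L:Spaces}
We have $\mathbb{W}^{p,p'}(Q_T^\ep)=\cW(D)$ for each $\ep$, and $\mathbb{W}^{p,p'}(S_T)=\cW(\Gamma_0)$, with equivalent norms.
For $u$ and $v$ in these spaces and test functions $\varphi$ and $\alpha$ in $W^{1,p}$,
\begin{align*}
\langle\partial_\ep^\bullet u,\varphi\rangle_{\Omega_t^\ep}+\int_{\Omega_t^\ep}u\varphi\dv\bv^\ep\,dx&=\ep\langle\partial_t(m_\ep u),\varphi\rangle,\\
\langle\partial_\Gamma^\bullet(gv),\alpha\rangle_{\Gamma_t}+\int_{\Gamma_t}gv\alpha\dv_\Gamma\bv_\Gamma\,d\mathcal{H}^{n-1}&=\langle\partial_t(m_0v),\alpha\rangle.
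\end{align*}
\end{lemma}

\begin{proof}
By Liouville's formula $\partial_tm_\ep=m_\ep\dv\bv^\ep$, the right-hand side of \eqref{E:Mat} equals $-\ep\int_{D_T}u\,\partial_t(m_\ep\varphi)$.
Multiplication by $m_\ep$ is an automorphism of $C_c^\infty(0,T;W^{1,p}(D))$ and of $\cV(D)$.
Hence $\partial_\ep^\bullet u$ exists exactly when $\partial_tu\in\cV(D)^\ast$, and then $\langle\partial_\ep^\bullet u,\varphi\rangle_{\Omega_t^\ep}=\ep\langle\partial_tu,m_\ep\varphi\rangle$.
The product rule gives the first identity.
On the surface, argue in the same way with the first variation of area $\partial_ta=a\dv_\Gamma\bv_\Gamma$, and apply the resulting identity to $gv$.
\end{proof}

\begin{lemma}\label{L:Chain}
Let $m\in C^\infty(\overline M\times[0,T])$, let $\Lambda\in C^2(\mathbb{R})$ have bounded second derivative, and let $w\in\cW(M)$.
Then $\int_Mm\Lambda(w)$ is absolutely continuous on $[0,T]$, and
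\[
\frac{d}{dt}\int_Mm\Lambda(w)=\langle\partial_t(mw),\Lambda'(w)\rangle+\int_M(\partial_tm)\bigl(\Lambda(w)-w\Lambda'(w)\bigr).
\]
\end{lemma}

\begin{proof}
The identity, integrated over any interval $(0,\tau)$, is clear for smooth $w$.
In general, take smooth $w_k\to w$ in $\cW(M)$.
Since $\Lambda'$ is Lipschitz, $\Lambda'(w_k)$ is bounded in $\cV(M)$ and tends to $\Lambda'(w)$ in $L^p$, hence weakly in $\cV(M)$.
Also $\partial_t(mw_k)\to\partial_t(mw)$ strongly in $\cV(M)^\ast$, so the integrated bracket converges.
The other terms converge because $w_k\to w$ in $C([0,T];L^2(M))$.
\end{proof}

\section{Weak solution to the thin-domain problem}\label{S:Thin}

\begin{definition}\label{D:Thin}
A weak solution of \eqref{E:Thin} is a function $u^\ep\in\mathbb{W}^{p,p'}(Q_T^\ep)$ with $u^\ep(0)=u_0^\ep$ such that, for every $\varphi\in L^p_{W^{1,p}}(Q_T^\ep)$,
\[
\int_0^T\Bigl\{\langle\partial_\ep^\bullet u^\ep-f^\ep,\varphi\rangle_{\Omega_t^\ep}+\int_{\Omega_t^\ep}\bigl(\bq_\ep(u^\ep,\nabla u^\ep)\cdot\nabla\varphi+u^\ep\varphi\dv\bv^\ep\bigr)\,dx\Bigr\}\,dt=0.
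\]
\end{definition}

Define $F_\ep\in\cV(D)^\ast$, $F_0\in\cV(\Gamma_0)^\ast$, and the residual of $\psi\in\cW(D)$ by
\begin{gather*}
\langle F_\ep,\varphi\rangle=\ep^{-1}\langle f^\ep,\varphi\rangle_{\Omega_t^\ep},\qquad \langle F_0,\alpha\rangle=\langle f,g\alpha\rangle_{\Gamma_t},\\
R_\ep(\psi;\varphi)=\langle F_\ep-\partial_t(m_\ep\psi),\varphi\rangle-\int_Dm_\ep\,\bq_\ep(\psi,\nabla_\ep\psi)\cdot\nabla_\ep\varphi.
\end{gather*}
Test functions may be multiplied by indicator functions of time intervals.
So, by Lemma~\ref{L:Spaces}, the weak form says that
\begin{equation}\label{E:Weak}
R_\ep(u^\ep;\varphi)=0\quad\text{a.e. in $(0,T)$, for each }\varphi\in\cV(D).
\end{equation}
By \eqref{E:Vol}, $\|\varphi\|_{W^{1,p}(\Omega_t^\ep)}\leq C\ep^{1/p}\|\varphi\|_\ep$.
Hypotheses (a) and (c), which we assume from now on together with (b), therefore give
\begin{equation}\label{E:Data}
\|u_0^\ep\|_{L^2(D)}\leq C,\quad |\langle F_\ep,\varphi\rangle|\leq\kappa_\ep(t)\|\varphi\|_\ep,\quad |\langle F_\ep,\varphi\rangle-\langle F_0,\Me\varphi\rangle|\leq\rho_\ep(t)\|\varphi\|_\ep,
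\end{equation}
where $\kappa_\ep$ is bounded in $L^{p'}(0,T)$ and $\rho_\ep\to0$ in $L^{p'}(0,T)$.

\begin{proposition}[Relative energy inequality]
Let $\psi\in C^\infty(\overline{D_T})$ and $e=u^\ep-\psi$.
For a.e.\ $t$, with $c$ and $C$ independent also of $\psi$,
\begin{equation}\label{E:Rel}
\frac12\frac{d}{dt}\int_Dm_\ep e^2+c\int_D|\nabla_\ep e|^p\leq C\int_D(e^2+|e|^{p'})+R_\ep(\psi;e).
\end{equation}
\end{proposition}

\begin{proof}
Subtracting $R_\ep(u^\ep;e)=0$ from $R_\ep(\psi;e)$, we get
\[
R_\ep(\psi;e)=\langle\partial_t(m_\ep e),e\rangle+\int_Dm_\ep\bigl(\bq_\ep(u^\ep,\nabla_\ep u^\ep)-\bq_\ep(\psi,\nabla_\ep\psi)\bigr)\cdot\nabla_\ep e.
\]
By Lemma~\ref{L:Chain} with $\Lambda(w)=w^2/2$, the bracket equals $\frac12\frac{d}{dt}\int_Dm_\ep e^2+\frac12\int_D(\partial_tm_\ep)e^2$.
Apply \eqref{E:Mono} to the last integral, and use $c\leq m_\ep\leq C$ and $|\partial_tm_\ep|\leq C$.
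\end{proof}

\begin{proposition}\label{P:Bound}
We have $\int_0^T\|u^\ep\|_\ep^p\,dt\leq C$.
\end{proposition}

\begin{proof}
Take $\psi=0$ in \eqref{E:Rel} and let $E=\frac12\int_Dm_\ep|u^\ep|^2$.
By \eqref{E:Data} and \eqref{E:Poin},
\[
R_\ep(0;u^\ep)=\langle F_\ep,u^\ep\rangle\leq C\kappa_\ep\bigl(E^{1/2}+\|\nabla_\ep u^\ep\|_{L^p(D)}\bigr).
\]
Since $1<p'<2$, Young's inequality yields
\[
E'+\frac c2\|\nabla_\ep u^\ep\|_{L^p(D)}^p\leq C(1+\kappa_\ep^{p'})(1+E),\qquad E(0)\leq C.
\]
Gronwall's inequality bounds $\sup_tE$ and then $\int_{D_T}|\nabla_\ep u^\ep|^p$.
The claim follows from \eqref{E:Poin}.
\end{proof}

\section{Weighted average in the thin direction}\label{S:Ave}
Put $v^\ep=\Me u^\ep$ and $\zeta^\ep=\Me(\partial_\nu u^\ep)=\nn\cdot\Me\nabla_\ep u^\ep$.

\begin{proposition}\label{P:Comp}
Every sequence $\ep\to0$ has a subsequence along which, for some $v\in\cW(\Gamma_0)$ with $v(0)=v_0$ and some $\zeta\in L^p(\Sigma)$,
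\begin{alignat}{2}
v^\ep&\rightharpoonup v\ \text{ in }\cW(\Gamma_0),&\qquad \zeta^\ep&\rightharpoonup\zeta\ \text{ in }L^p(\Sigma),\label{E:Conv1}\\
u^\ep&\to v\ \text{ in }L^p(D_T),&\qquad \Me\nabla_\ep u^\ep&\rightharpoonup\bb_{v,\zeta}\ \text{ in }L^p(\Sigma)^n.\label{E:Conv2}
\end{alignat}
\end{proposition}

\begin{proof}
By \eqref{E:Vol} and \eqref{E:Coef}, $\Me$ differs from the plain mean $\int_0^1\cdot\,ds$ by an operator of norm at most $C\ep$, both on $L^p$ and on $W^{1,p}$.
The plain mean commutes with $\nabla_\Gamma$ and $\mathbf{P}$, and $|\varphi-\int_0^1\varphi\,ds|\leq\int_0^1|\partial_s\varphi|\,ds$.
Moreover, $|\partial_s\varphi|+|\nabla_\Gamma\varphi-\mathbf{P}\nabla_\ep\varphi|\leq C\ep|\nabla_\ep\varphi|$ by \eqref{E:Grad} and \eqref{E:Norm}.
Proposition~\ref{P:Bound} thus shows that $v^\ep$ is bounded in $\cV(\Gamma_0)$, that $\zeta^\ep$ is bounded in $L^p(\Sigma)$, and that
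\begin{equation}\label{E:Close}
\|u^\ep-v^\ep\|_{L^p(D_T)}+\|\Me\nabla_\ep u^\ep-\bb_{v^\ep,\zeta^\ep}\|_{L^p(\Sigma)}\leq C\ep.
\end{equation}

For $\alpha\in C_c^\infty(0,T;W^{1,p}(\Gamma_0))$, \eqref{E:Vol} and \eqref{E:Weak} give
\[
\int_\Sigma m_0v^\ep\partial_t\alpha=\int_{D_T}m_\ep u^\ep\partial_t\alpha=\int_{D_T}m_\ep\,\bq_\ep(u^\ep,\nabla_\ep u^\ep)\cdot\nabla_\ep\alpha-\int_0^T\langle F_\ep,\alpha\rangle\,dt.
\]
The flux is bounded in $L^{p'}(D_T)^n$ by Proposition~\ref{P:Bound}.
By \eqref{E:Norm} and \eqref{E:Data}, the right-hand side is then at most $C\|\alpha\|_{\cV(\Gamma_0)}$ in modulus.
Hence $m_0v^\ep$, and with it $v^\ep$, is bounded in $\cW(\Gamma_0)$.

Reflexivity now gives \eqref{E:Conv1} along a subsequence, and (W2) and \eqref{E:Close} give \eqref{E:Conv2}.
Finally, $\Me u_0^\ep=v^\ep(0)\rightharpoonup v(0)$ in $L^2(\Gamma_0)$ by (W1), so $v(0)=v_0$ by (b).
\end{proof}

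\section{Thin-film limit problem}\label{S:Limit}

\subsection{Limit inequality}
For $(\eta,\xi)\in\cW(\Gamma_0)\times L^p(\Sigma)$ and $(\alpha,\beta)\in\cV(\Gamma_0)\times L^p(\Sigma)$, define the limit residual
\[
R_0(\eta,\xi;\alpha,\beta)=\langle F_0-\partial_t(m_0\eta),\alpha\rangle-\int_{\Gamma_0}m_0\,\bq_0(\eta,\bb_{\eta,\xi})\cdot\bb_{\alpha,\beta}.
\]
It is linear in $(\alpha,\beta)$.
Since $\bz\mapsto|\bz|^{p-2}\bz$ is continuous from $L^p$ to $L^{p'}$, it is jointly continuous in its four arguments, with values in $L^1(0,T)$.

\begin{proposition}\label{P:Ineq}
Along the subsequence of Proposition~\ref{P:Comp}, every $(\eta,\xi)\in\cW(\Gamma_0)\times L^p(\Sigma)$ satisfies
\begin{multline}\label{E:Ineq}
c\limsup_{\ep\to0}\int_{D_T}t\,|\nabla_\ep u^\ep-\bb_{\eta,\xi}|^p\\
\leq C\int_\Sigma\bigl(|v-\eta|^2+|v-\eta|^{p'}\bigr)+\int_0^Tt\,R_0(\eta,\xi;v-\eta,\zeta-\xi)\,dt,
\end{multline}
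with $c$ and $C$ independent of $(\eta,\xi)$.
\end{proposition}

\begin{proof}
Both sides are continuous in $(\eta,\xi)$.
For the left-hand side, this follows from the triangle inequality applied to its $p$-th root.
By (W1), we may therefore assume that $\eta$ and $\xi$ are smooth on $\overline\Sigma$.

Let $\psi_\ep=\eta+\ep h\xi$ and $e_\ep=u^\ep-\psi_\ep$.
Multiply \eqref{E:Rel} by $t$ and integrate by parts over $(0,T)$.
The boundary term vanishes at $t=0$ and is nonnegative at $t=T$, so
\begin{equation}\label{E:Int}
c\int_{D_T}t\,|\nabla_\ep e_\ep|^p\leq C\int_{D_T}(e_\ep^2+|e_\ep|^{p'})+\int_0^Tt\,R_\ep(\psi_\ep;e_\ep)\,dt.
\end{equation}
We have $\psi_\ep\to\eta$ in $C^1(\overline{D_T})$ and $\partial_s\psi_\ep=\ep g\xi$.
Hence \eqref{E:Coef} and \eqref{E:Grad} give, uniformly on $D_T$,
\begin{equation}\label{E:Unif}
\nabla_\ep\psi_\ep\to\bb_{\eta,\xi},\quad \partial_t(m_\ep\psi_\ep)\to\partial_t(m_0\eta),\quad \bq_\ep(\psi_\ep,\nabla_\ep\psi_\ep)\to\bq_0(\eta,\bb_{\eta,\xi}).
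\end{equation}
These limits are independent of $s$, and $\int_0^T\|e_\ep\|_\ep^p\,dt$ is bounded.
By \eqref{E:Data} and \eqref{E:Vol}, it follows that $R_\ep(\psi_\ep;e_\ep)$ differs from
\[
\langle F_0,\Me e_\ep\rangle-\int_D\partial_t(m_0\eta)\,e_\ep-\int_{\Gamma_0}m_0\,\bq_0(\eta,\bb_{\eta,\xi})\cdot\Me\nabla_\ep e_\ep
\]
by a function that tends to zero in $L^1(0,T)$.
Proposition~\ref{P:Comp} shows that $\Me e_\ep\rightharpoonup v-\eta$ in $\cV(\Gamma_0)$, that $e_\ep\to v-\eta$ in $L^p(D_T)$, and that $\Me\nabla_\ep e_\ep\rightharpoonup\bb_{v-\eta,\zeta-\xi}$ in $L^p(\Sigma)^n$.
So the right-hand side of \eqref{E:Int} converges to that of \eqref{E:Ineq}.
On the left, \eqref{E:Unif} allows us to replace $\nabla_\ep\psi_\ep$ by $\bb_{\eta,\xi}$ without changing the upper limit.
\end{proof}

\subsection{Weak solution to the limit problem}

\begin{definition}\label{D:Lim}
A weak solution of \eqref{E:Lim} is a pair $(v,\zeta)\in\mathbb{W}^{p,p'}(S_T)\times L^p_{L^p}(S_T)$ such that $v(0)=v_0$, the second equation of \eqref{E:Lim} holds a.e., and, for every $\alpha\in L^p_{W^{1,p}}(S_T)$,
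\begin{multline*}
\int_0^T\Bigl\{\langle\partial_\Gamma^\bullet(gv),\alpha\rangle_{\Gamma_t}-\langle f,g\alpha\rangle_{\Gamma_t}\\
+\int_{\Gamma_t}g\Bigl[\bigl(|\bb_{v,\zeta}|^{p-2}\nabla_\Gamma v+v\bv_\Gamma\bigr)\cdot\nabla_\Gamma\alpha+v\alpha\dv_\Gamma\bv_\Gamma\Bigr]d\mathcal{H}^{n-1}\Bigr\}\,dt=0.
\end{multline*}
\end{definition}

Since $\nn$ is orthogonal to tangential gradients,
\[
\bq_0(v,\bb_{v,\zeta})\cdot\bb_{\alpha,\beta}=\bigl(|\bb_{v,\zeta}|^{p-2}\nabla_\Gamma v+v\bv_\Gamma\bigr)\cdot\nabla_\Gamma\alpha+\bigl(|\bb_{v,\zeta}|^{p-2}\zeta+V_\Gamma v\bigr)\beta.
\]
By Lemma~\ref{L:Spaces}, the two equations in Definition~\ref{D:Lim} are thus together equivalent to
\begin{equation}\label{E:WeakLim}
R_0(v,\zeta;\alpha,\beta)=0\quad\text{a.e. in $(0,T)$, for each }(\alpha,\beta)\in\cV(\Gamma_0)\times L^p(\Sigma).
\end{equation}

\begin{proposition}\label{P:Sol}
The pair $(v,\zeta)$ of Proposition~\ref{P:Comp} is a weak solution of \eqref{E:Lim}.
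\end{proposition}

\begin{proof}
Let $(\alpha,\beta)\in\cW(\Gamma_0)\times L^p(\Sigma)$ and $\lambda>0$.
Insert $(\eta,\xi)=(v-\lambda\alpha,\zeta-\lambda\beta)$ in \eqref{E:Ineq}, whose left-hand side is nonnegative, and divide by $\lambda$:
\[
0\leq C\int_\Sigma\bigl(\lambda\alpha^2+\lambda^{p'-1}|\alpha|^{p'}\bigr)+\int_0^Tt\,R_0(v-\lambda\alpha,\zeta-\lambda\beta;\alpha,\beta)\,dt.
\]
Letting $\lambda\to0$, and doing the same for $(-\alpha,-\beta)$, we find $\int_0^Tt\,R_0(v,\zeta;\alpha,\beta)\,dt=0$.
By density, this extends to all $\alpha\in\cV(\Gamma_0)$.
Multiplying $(\alpha,\beta)$ by indicator functions of time intervals gives \eqref{E:WeakLim}.
The initial condition is part of Proposition~\ref{P:Comp}.
\end{proof}

\begin{proposition}\label{P:Uni}
Problem \eqref{E:Lim} has at most one weak solution.
\end{proposition}

\begin{proof}
Let $(v_i,\zeta_i)$, $i=1,2$, be weak solutions, and put $w=v_1-v_2$ and $\bb_i=\bb_{v_i,\zeta_i}$.
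For $\gamma>0$, the function $\Lambda(w)=(w^2+\gamma^2)^{1/2}$ satisfies $\Lambda\geq\max\{|w|,\gamma\}$ and $\Lambda''=\gamma^2\Lambda^{-3}$.
Thus
\[
0\leq\Lambda-w\Lambda'=\gamma^2/\Lambda\leq\gamma,\qquad 0\leq\Lambda''|w|^{p'}\leq\gamma^2\Lambda^{p'-3}\leq\gamma^{p'-1}.
\]
Subtract the two identities \eqref{E:WeakLim} with $\alpha=\Lambda'(w)$ and $\beta=\Lambda''(w)(\zeta_1-\zeta_2)$.
Since $\bb_{\alpha,\beta}=\Lambda''(w)(\bb_1-\bb_2)$, inequality \eqref{E:Mono} gives
\begin{align*}
\langle\partial_t(m_0w),\Lambda'(w)\rangle&=-\int_{\Gamma_0}m_0\Lambda''(w)\bigl(\bq_0(v_1,\bb_1)-\bq_0(v_2,\bb_2)\bigr)\cdot(\bb_1-\bb_2)\\
&\leq C\int_{\Gamma_0}\Lambda''(w)|w|^{p'}\leq C\gamma^{p'-1}.
\end{align*}
By Lemma~\ref{L:Chain} and $w(0)=0$, at every time
\[
\int_{\Gamma_0}m_0|w|\leq\int_{\Gamma_0}m_0\Lambda(w)\leq C(\gamma+\gamma^{p'-1}),
\]
with $C$ independent of $\gamma$.
Letting $\gamma\to0$ shows that $v_1=v_2$.
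For each $k\geq0$, the function $\zeta\mapsto(k+\zeta^2)^{(p-2)/2}\zeta$ is strictly increasing, so the second equation of \eqref{E:Lim} forces $\zeta_1=\zeta_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Main} and~\ref{T:Strong}]
By Propositions~\ref{P:Comp} and~\ref{P:Sol}, every sequence $\ep\to0$ has a subsequence along which \eqref{E:Conv1} and \eqref{E:Conv2} hold, with $(v,\zeta)$ a weak solution of \eqref{E:Lim}.
Along it, \eqref{E:Ineq} with $(\eta,\xi)=(v,\zeta)$ gives $\int_{D_T}t\,|\nabla_\ep u^\ep-\bb_{v,\zeta}|^p\to0$.
By Proposition~\ref{P:Uni}, the limit does not depend on the subsequence, so all these convergences hold as $\ep\to0$.
Lemma~\ref{L:Spaces} and \eqref{E:Vol} turn them into the assertions of the two theorems.
\end{proof}

\section{Conclusion}
The uniform bounds, the identification of the limit, and the uniqueness all come from the pointwise inequality \eqref{E:Mono}.
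The motion of the domain spoils monotonicity only by the term $C|u_1-u_2|^{p'}$.
Because $p'>1$, this term disappears both in Minty's argument and in the $L^1$ estimate.
Keeping the positive term of \eqref{E:Mono} gives the strong convergence of the gradients.

\end{document}
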